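\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Aret}{\mathbb{A}^{ret}}
\newcommand{\Arr}{\mathbb{A}^{ret\,ret}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bu}{\mathbin{\scriptstyle\bullet}}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\renewcommand{\arraystretch}{1.3}

\title{Retrocells by pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Par\'e's theorem that the retrocells of a double
category with companions form another such double category, and that this
construction is an involution. Each retrocell is written on arbitrary
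companions of its edges, which turns both compositions into plain pasting.
The functoriality of internal homs is obtained in the same way.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{Par24}, Par\'e reversed the cells of a double category $\A$ with
companions. A cell with top $f$, bottom $g$, left side $v$ and right side $w$
amounts to a globular cell $g_*\bu v\to w\bu f_*$, and a \emph{retrocell} is
a globular cell going the other way. His main result, the two theorems of
\cite[Section~2]{Par24}, is that retrocells form a double category $\Aret$
with companions and that $\A\cong\Arr$. His motivating application is the
functoriality of internal homs.

The proofs are long because the chosen companion $(f'f)_*$ is only isomorphic
to $f'_*\bu f_*$. Every horizontal composite of retrocells carries two
correcting isomorphisms, so that associativity is an equation between arrays
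of seventeen cells, and the internal hom calls for an array of twenty-three.
The check that $\A\to\Arr$ respects composition is omitted there.

The shortest alternative we know can be assembled from the literature. One
shows that $(\ )_*$ is a pseudofunctor into the vertical bicategory, that the
squares of any such pseudofunctor form a double category, and that $\A$ is
recovered in this way. One then reverses the $2$-cells. For these squares see
Verity \cite{Ver92}, Shulman \cite[Appendix~C]{Shu08}, and Buckley and Garner
\cite[Definition~9.6]{BucGar26}; a detailed verification is given by Perrone
\cite[Lemma~A.11]{Per26}. The correcting isomorphisms still have to be
carried through each of the three steps. They go away if the choice of
companions is assumed to be functorial (compare \cite{Cla22}), but that is an
additional hypothesis.

Our approach is to leave composites uncorrected. A retrocell can be written
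on \emph{any} companions of its edges, and $f'_*\bu f_*$ is a companion of
$f'f$. One small diagram for each composition shows that pasting does not
depend on the companions used. After that the axioms are read off from the
pasting formulas, with no isomorphisms to move or cancel. The only
preparation needed is that sliding respects composition. This is in any case
the content of $\A\cong\Arr$, and its special case for identity cells
supplies all that we use about isomorphisms of companions.

The idea is borrowed from Kock's construction of the dual of a fibration
without a cleavage \cite{Koc15}, and is in the spirit of Makkai's anafunctors
\cite{Mak96}. The facts in Section~1 are known. They go back to the folding
of Brown and Mosa \cite{BroMos99} and to Grandis and Par\'e \cite{GraPar04},
who relate companion pairs to Ehresmann's quintets; see also
\cite[Section~3]{Shu10} and \cite{Pat24}. What we contribute is the resulting
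proof of Par\'e's theorems.

Section~1 proves what we need about companions. Section~2 constructs $\Aret$
and the isomorphism $\A\cong\Arr$. Section~3, which is not needed for these,
treats internal homs. The only result used without proof is coherence for
associators.

\section{Companions}

Our double categories are those of \cite{Par24}. Horizontal composition is
strict and is written by juxtaposition, with identities $1$. Vertical
composition is written $\bu$, has strict identities $\id$, and is associative
up to coherent isomorphism. Juxtaposition binds more tightly than $\bu$, and
in a composite of cells a vertical arrow $v$ stands for $1_v$. We say that
the first cell below is a cell $\alpha\colon v\to w$ \emph{over} $(f,g)$. It
is \emph{globular} if $f$ and $g$ are identities.
\[
\xymatrix{A\ar[r]^f\ar[d]_v\ar@{}[dr]|{\alpha}&B\ar[d]^w\\ C\ar[r]_g&D}
\qquad\qquad
\xymatrix{A\ar@{=}[r]\ar@{=}[d]\ar@{}[dr]|{\psi_p}&A\ar[d]^p\\ A\ar[r]_f&B}
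\qquad\qquad
\xymatrix{A\ar[r]^f\ar[d]_p\ar@{}[dr]|{\chi_p}&B\ar@{=}[d]\\ B\ar@{=}[r]&B}
\]

By coherence \cite{MacPar85,GraPar99}, two bracketings of a string of
vertical arrows are related by a unique isomorphism formally built from
associators, and it is natural with respect to all cells. As usual we leave
these isomorphisms out of formulas, and we point out the places where the
bracketing matters. The interchange law says that a rectangular array of
cells has the same composite by rows as by columns.

\begin{definition}
A \emph{companion} of $f\colon A\to B$ is a vertical arrow $p$ equipped with
\emph{binding cells} $\psi_p$ and $\chi_p$, as drawn above, satisfying
$\chi_p\psi_p=\id_f$ and $\chi_p\bu\psi_p=1_p$.
\end{definition}

With identity binding cells, $\id_A$ is a companion of $1_A$. If $p$ and $p'$
are companions of composable arrows $f$ and $f'$, then $p'\bu p$ is a
companion of $f'f$, with
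\begin{equation}\label{comp}
\psi_{p'\bu p}=(\psi_{p'}\bu p)\psi_p,\qquad
\chi_{p'\bu p}=\chi_{p'}(p'\bu\chi_p).
\end{equation}
Indeed, by interchange, the horizontal composite of these cells is
$\chi_{p'}(\psi_{p'}\bu\chi_p)\psi_p=\chi_{p'}\psi_{p'}\chi_p\psi_p
=\id_{f'f}$, and the vertical one is
$(\chi_{p'}\bu\psi_{p'}\bu p)(p'\bu\chi_p\bu\psi_p)=1$.

In this section and the next, $p,q,r$ denote arbitrary companions of $f,g,h$,
and likewise with primes. A bar indicates a second companion of the same
arrow. A cell $\alpha\colon v\to w$ over $(f,g)$ \emph{slides} to the
globular cell
\[
\wh\alpha_{p,q}=\chi_q\bu\alpha\bu\psi_p\colon\ q\bu v\to w\bu p .
\]

\begin{proposition}\label{slide}
\textup{(a)} Sliding is a bijection from cells $v\to w$ over $(f,g)$ to
globular cells $q\bu v\to w\bu p$, with inverse
$\theta\mapsto(w\bu\chi_p)\,\theta\,(\psi_q\bu v)$.

\noindent\textup{(b)} For $\alpha'\colon v'\to w'$ over $(g,h)$,
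\[
(\wh{\alpha'\bu\alpha})_{p,r}
 =(w'\bu\wh\alpha_{p,q})(\wh{\alpha'}_{q,r}\bu v).
\]
\textup{(c)} For $\beta\colon w\to x$ over $(f',g')$,
\[
(\wh{\beta\alpha})_{p'\bu p,\,q'\bu q}
 =(\wh\beta_{p',q'}\bu p)(q'\bu\wh\alpha_{p,q}).
\]
\end{proposition}

\begin{proof}
Consider the four arrays
\[
\begin{array}{|c|c|c|}\hline
1&\psi_p&\chi_p\\\hline v&\alpha&w\\\hline \psi_q&\chi_q&1\\\hline
\end{array}
\quad
\begin{array}{|c|c|c|}\hline
1&1&\psi_p\\\hline \psi_q\bu v&\theta&w\bu\chi_p\\\hline \chi_q&1&1\\\hline
\end{array}
\quad
\begin{array}{|c|c|}\hline
v&\alpha\bu\psi_p\\\hline \psi_q&\chi_q\\\hline \chi_r\bu\alpha'&w'\\\hline
\end{array}
\quad
\begin{array}{|c|c|}\hline
\psi_p&\psi_{p'}\bu p\\\hline \alpha&\beta\\\hline
q'\bu\chi_q&\chi_{q'}\\\hline
\end{array}
\]
The first is $\alpha$ by rows, and the proposed inverse applied to
$\wh\alpha_{p,q}$ by columns. The second is the other round trip by rows, and
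$\theta$ by columns. The last two give the left sides of (b) and (c) by rows,
and the right sides by columns.
\end{proof}

For two companions $p$ and $\bar p$ of $f$, the \emph{comparison}
$\kappa\colon p\to\bar p$ is the cell
$(\wh{\id_f})_{\bar p,p}=\chi_p\bu\psi_{\bar p}$. It is determined by the two
companions, so we use the same letter for all comparisons.

\begin{corollary}\label{kappa}
\textup{(a)} $\kappa$ is the only globular cell $p\to\bar p$ with
$\chi_{\bar p}\kappa=\chi_p$.

\noindent\textup{(b)} Comparisons are closed under horizontal composition and
inverses, and
\begin{equation}\label{indep}
\wh\alpha_{\bar p,\bar q}=(w\bu\kappa)\,\wh\alpha_{p,q}\,(\kappa\bu v).
\end{equation}
\textup{(c)} $\kappa\bu\kappa\colon p'\bu p\to\bar p'\bu\bar p$ is a
comparison.
\end{corollary}

\begin{proof}
Each part comes from the same part of the proposition. For (a), the cell
$\chi_p$ slides to $\kappa$ on the companions $(\bar p,\id)$. For (b), slide
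$\id_f\bu\id_f=\id_f$ and $\id_g\bu\alpha\bu\id_f=\alpha$, and note that the
comparison $p\to p$ is $1_p$. For (c), slide $\id_{f'}\id_f=\id_{f'f}$.
\end{proof}

Either bracketing of $p''\bu p'\bu p$ has the binding cell
$\chi_{p''}(p''\bu\chi_{p'})(p''\bu p'\bu\chi_p)$. So by (a), the associator
between these two companions is a comparison.

\section{Retrocells}

From now on each horizontal arrow $f$ of $\A$ has a chosen companion $f_*$,
with $(1_A)_*=\id_A$. No compatibility with composition is assumed.

\begin{definition}
A \emph{retrocell} $v\to w$ over $(f,g)$ is a globular cell
$w\bu f_*\to g_*\bu v$. More generally, a \emph{presentation} with this
boundary consists of companions $p$ of $f$ and $q$ of $g$ and a globular cell
\[
\alpha\colon w\bu p\to q\bu v .
\]
We say that $\alpha$ is \emph{on} $(p,q)$. It is \emph{equivalent} to a
presentation $\bar\alpha$ on $(\bar p,\bar q)$ if
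\begin{equation}\label{equiv}
\bar\alpha=(\kappa\bu v)\,\alpha\,(w\bu\kappa).
\end{equation}
\end{definition}

By Corollary~\ref{kappa}(b) this is an equivalence relation, and each class
has exactly one member on each pair $(p,q)$. In particular it contains
exactly one retrocell, which all its members are said to present.

\begin{theorem}[Par\'e]\label{ret}
There is a double category $\Aret$ that has the same objects and arrows as
$\A$ and whose cells are the retrocells.
\end{theorem}

\begin{proof}
Let $\alpha\colon v\to w$, $\beta\colon w\to x$ and $\alpha'\colon v'\to w'$
be retrocells, presented on $(p,q)$, $(p',q')$ and $(q,r)$. Their horizontal
and vertical composites are presented by the pastings
\begin{align}
\beta\circ\alpha&=(q'\bu\alpha)(\beta\bu p)
 &&\text{on }(p'\bu p,\ q'\bu q),\label{hor}\\
\alpha'\odot\alpha&=(\alpha'\bu v)(w'\bu\alpha)
 &&\text{on }(p,r).\label{ver}
\end{align}
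The horizontal identity on $v$ is presented by $1_v$ on $(\id,\id)$. The
vertical identity on $f$ is presented by $1_p$ on $(p,p)$, and these
presentations are equivalent for all $p$.

To see that the composites are well defined, take other presentations
$\bar\alpha,\bar\beta,\bar\alpha'$ of the same retrocells. Each square in
\[
\xymatrix@C=4em{
x\bu p'\bu p\ar[r]^{\beta\bu p}\ar[d]_{x\bu\kappa\bu\kappa}
&q'\bu w\bu p\ar[r]^{q'\bu\alpha}\ar[d]^{\kappa\bu w\bu\kappa}
&q'\bu q\bu v\ar[d]^{\kappa\bu\kappa\bu v}\\
x\bu\bar p'\bu\bar p\ar[r]_{\bar\beta\bu\bar p}
&\bar q'\bu w\bu\bar p\ar[r]_{\bar q'\bu\bar\alpha}
&\bar q'\bu\bar q\bu v}
\]
\[
\xymatrix@C=4em{
w'\bu w\bu p\ar[r]^{w'\bu\alpha}\ar[d]_{w'\bu w\bu\kappa}
&w'\bu q\bu v\ar[r]^{\alpha'\bu v}\ar[d]^{w'\bu\kappa\bu v}
&r\bu v'\bu v\ar[d]^{\kappa\bu v'\bu v}\\
w'\bu w\bu\bar p\ar[r]_{w'\bu\bar\alpha}
&w'\bu\bar q\bu v\ar[r]_{\bar\alpha'\bu v}
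&\bar r\bu v'\bu v}
\]
commutes by \eqref{equiv} and interchange. As $\kappa\bu\kappa$ is a
comparison, the two rows of each diagram are equivalent.

We may therefore check each axiom on whatever presentations we like. Pick one
companion for each horizontal edge of the given retrocells and use
\eqref{hor} and \eqref{ver} as they stand. Pasting with an identity cell
changes nothing, so the unit laws hold and identities of either kind compose
to identities of that kind. The two kinds agree on objects. For interchange,
with $\beta'\colon w'\to x'$ presented on $(q',r')$, we have
\begin{align*}
(\beta'\circ\alpha')\odot(\beta\circ\alpha)
&=(r'\bu\alpha'\bu v)\,(\beta'\bu q\bu v)(x'\bu q'\bu\alpha)\,
  (x'\bu\beta\bu p),\\
(\beta'\odot\beta)\circ(\alpha'\odot\alpha)
&=(r'\bu\alpha'\bu v)\,(r'\bu w'\bu\alpha)(\beta'\bu w\bu p)\,
  (x'\bu\beta\bu p),
\end{align*}
and in each line the middle two factors compose to $\beta'\bu\alpha$. For
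associativity, either bracketing of a row or of a column of three gives
\begin{align*}
\gamma\circ\beta\circ\alpha
&=(q''\bu q'\bu\alpha)(q''\bu\beta\bu p)(\gamma\bu p'\bu p),\\
\alpha''\odot\alpha'\odot\alpha
&=(\alpha''\bu v'\bu v)(w''\bu\alpha'\bu v)(w''\bu w'\bu\alpha).
\end{align*}
If $\A$ is strict, this finishes the proof.

In general we must account for the associators in the last two formulas. In
the first, the two presentations differ by associators of companions. These
are comparisons, so $\circ$ is strictly associative on retrocells. For the
second, write $\theta^\dagger\colon v\to w$ for the retrocell presented on
$(\id,\id)$ by a globular cell $\theta\colon w\to v$. Every globular
retrocell is uniquely of this form, and \eqref{hor} and \eqref{ver} give
\begin{equation}\label{dagger}
\varphi^\dagger\circ\theta^\dagger=(\theta\varphi)^\dagger,\qquad
\varphi^\dagger\odot\theta^\dagger=(\varphi\bu\theta)^\dagger .
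\end{equation}
Take as associators of $\Aret$ the retrocells $(\mathfrak a^{-1})^\dagger$,
for $\mathfrak a$ an associator of $\A$. By \eqref{dagger} they are
invertible and inherit the pentagon and unit axioms. By \eqref{hor},
composing with one of them just rebrackets the left or right side of a
presentation, so the second formula says exactly that they are natural.
\end{proof}

This is the double category of \cite{Par24}. On the chosen companions,
\eqref{ver} is Par\'e's vertical composite, and moving \eqref{hor} to
$((f'f)_*,(g'g)_*)$ by \eqref{equiv} inserts the two isomorphisms of his
horizontal composite.

\begin{theorem}[Par\'e]\label{retret}
\textup{(1)} Each companion $p$ of $f$ in $\A$ is canonically a companion
$p^\dagger$ of $f$ in $\Aret$. In particular the $f_*$ give a choice of
companions there.

\noindent\textup{(2)} Sliding defines an isomorphism of double categories
$\A\to\Arr$. It fixes objects and arrows of both kinds, and preserves the
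chosen companions with their binding cells.
\end{theorem}

\begin{proof}
(1) Let $\psi_{p^\dagger}$ and $\chi_{p^\dagger}$ be presented by $1_p$, on
$(\id,p)$ and on $(p,\id)$ respectively. Their horizontal and vertical
pastings are $1_p$ on $(p,p)$ and $1_p$ on $(\id,\id)$, which are the two
identities required.

(2) First we identify composites and comparisons of these companions. Formed
in $\Aret$, the cells \eqref{comp} are pastings of identities, on
$(\id,p'\bu p)$ and $(p'\bu p,\id)$. So the composite of $p^\dagger$ and
$p'^\dagger$ is $(p'\bu p)^\dagger$. Also $\chi_{p^\dagger}$ is presented on
$(\bar p,\id)$ by $\kappa\colon\bar p\to p$, so the comparison
$\chi_{p^\dagger}\odot\psi_{\bar p^\dagger}$ is $\kappa^\dagger$.

Now a cell $v\to w$ over $(f,g)$ in $\Arr$ has exactly one presentation on
$(p^\dagger,q^\dagger)$. This is $\theta^\dagger$ for a unique globular cell
$\theta\colon q\bu v\to w\bu p$ of $\A$. By \eqref{dagger}, the formulas
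\eqref{equiv}, \eqref{hor} and \eqref{ver} for such presentations are read in
$\A$ by reversing the order of their factors. They become
\[
(w\bu\kappa)\,\theta\,(\kappa\bu v),\qquad
(\varphi\bu p)(q'\bu\theta),\qquad
(w'\bu\theta)(\theta'\bu v),
\]
which are the formulas in \eqref{indep}, Proposition~\ref{slide}(c) and
Proposition~\ref{slide}(b). Thus sending $\alpha$ to the cell presented by
$(\wh\alpha_{p,q})^\dagger$ is independent of $p$ and $q$ and preserves both
compositions. It is bijective by Proposition~\ref{slide}(a).

A globular cell $\theta$ slides to itself on $(\id,\id)$, so it goes to
$\theta^{\dagger\dagger}$. Hence horizontal identities and associators are
preserved. Finally $\id_f$, $\psi_p$ and $\chi_p$ all slide to $1_p$, on
$(p,p)$, $(\id,p)$ and $(p,\id)$ respectively. Hence vertical identities and
binding cells are preserved too.
\end{proof}

\section{Closed double categories}

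Presentations also shorten the proof of the main theorem of
\cite[Section~7]{Par24}.

\begin{definition}
$\A$ is \emph{left closed} if, for vertical arrows $y$ from $B$ to $C$ and
$z$ from $A$ to $C$, there are a vertical arrow $y\bs z$ from $A$ to $B$ and
a globular cell $\epsilon\colon y\bu(y\bs z)\to z$ with the following
property. For all $x$ and $a$, the map $\eta\mapsto\epsilon(y\bu\eta)$ is a
bijection from cells $x\to y\bs z$ over $(a,1_B)$ to cells $y\bu x\to z$ over
$(a,1_C)$.
\end{definition}

Such pairs $(y,z)$ are the objects of Par\'e's category $\mathbf{TC}(\A)$ of
twisted cospans. A morphism $(y,z)\to(y',z')$ consists of a retrocell
$\beta\colon y\to y'$ over $(b,c)$ and a cell $\gamma\colon z\to z'$ over
$(a,c)$, and both components compose horizontally. Let $\mathbf A_1$ be the
category of vertical arrows and cells of $\A$. We abbreviate $y\bs z$ to $u$,
and likewise with primes.

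\begin{theorem}[Par\'e]
If $\A$ has companions and is left closed, then $(y,z)\mapsto y\bs z$ extends
to a functor $\mathbf{TC}(\A)\to\mathbf A_1$. It takes $(\beta,\gamma)$, with
$\beta$ presented on any companions $(p,q)$ of $(b,c)$, to the unique cell
$\xi\colon u\to u'$ over $(a,b)$ such that
\begin{equation}\label{hom}
\epsilon'(y'\bu\chi_p\bu\xi)=(\chi_q\bu\gamma\epsilon)(\beta\bu u).
\end{equation}
\end{theorem}

On $(b_*,c_*)$, equation \eqref{hom} is the definition of $\beta\bs\gamma$ in
\cite{Par24}.

\begin{proof}
The cells $\xi$ and $\chi_p\bu\xi$ slide to the same globular cell
$p\bu u\to u'\bu a_*$. So, by Proposition~\ref{slide}(a), the map
$\xi\mapsto\chi_p\bu\xi$ is a bijection onto the cells $p\bu u\to u'$ over
$(a,1)$, and by closedness \eqref{hom} has a unique solution. Precomposing
\eqref{hom} with $y'\bu\kappa\bu u$, for $\kappa\colon\bar p\to p$, gives the
same equation on $(\bar p,\bar q)$, by \eqref{equiv} and
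Corollary~\ref{kappa}(a). So the solution does not depend on the
presentation.

For an identity morphism the solution is $1_u$. Let $\xi'$ be the solution
for $(\beta',\gamma')\colon(y',z')\to(y'',z'')$, with $\beta'$ presented on
$(p',q')$. Using \eqref{comp}, interchange, and \eqref{hom} first for $\xi'$
and then for $\xi$, we get
\begin{align*}
\epsilon''(y''\bu\chi_{p'\bu p}\bu\xi'\xi)
&=\epsilon''(y''\bu\chi_{p'}\bu\xi')(y''\bu p'\bu\chi_p\bu\xi)\\
&=(\chi_{q'}\bu\gamma'\epsilon')(\beta'\bu u')(y''\bu p'\bu\chi_p\bu\xi)\\
&=(\chi_{q'}\bu\gamma')\bigl(q'\bu\epsilon'(y'\bu\chi_p\bu\xi)\bigr)
  (\beta'\bu p\bu u)\\
&=(\chi_{q'}\bu\gamma')(q'\bu\chi_q\bu\gamma\epsilon)(q'\bu\beta\bu u)
  (\beta'\bu p\bu u)\\
&=(\chi_{q'\bu q}\bu\gamma'\gamma\epsilon)
  \bigl((\beta'\circ\beta)\bu u\bigr).
\end{align*}
This is \eqref{hom} for the composite morphism on $(p'\bu p,q'\bu q)$, whose
solution is therefore $\xi'\xi$.
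\end{proof}

\end{document}
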